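# Collapsing collisionless thick shells and stars in Einstein-Gauss-Bonnet gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spherical collapse of extended, inhomogeneous matter in four-dimensional Einstein-Gauss-Bonnet (EGB) gravity with positive coupling. For any matter with dominant energy and non-positive trace, a virial identity shows that the quasi-local mass grows at most exponentially in advanced time. For collisionless matter we then prove that smooth, compactly supported data of any size form no singularity at any finite advanced time, inside or outside a black hole. Whenever the surface of the cloud crosses the inner horizon, it bounces at a positive radius and expands back towards that horizon. Unlike a thin dust shell, the cloud need not be gravitationally bound. Weak cosmic censorship holds for all these data, including those too light to form a horizon. Explicit examples show that the regularity result fails in every dimension $D\ge5$ and that the trace condition is sharp.

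## 1 Introduction

The Gauss-Bonnet term is the lowest curvature correction to Einstein gravity that keeps the field equations of second order. Although it is topological in four dimensions, Glavan and Lin [1] obtained non-trivial equations by rescaling $\alpha\to\alpha/(D-4)$ and letting $D\to4$. This limit does not exist for general metrics [2]. In spherical symmetry it gives a consistent second-order system, of the kind that also arises from four-dimensional non-polynomial actions [3]. That system is what we mean by 4D EGB gravity. Its vacuum black hole is singular at $r=0$.

The known collapse models in this theory have different fates. Marginally bound homogeneous dust becomes singular [4], and inhomogeneous dust has been found to form naked singularities [5]. Huang, Tian and Wu [6] showed that a thin dust shell bounces if its rest mass exceeds its gravitational mass, and otherwise reaches the singularity. They also showed that a shell cannot remove an existing horizon. They asked whether the bounce survives for thick shells, more realistic matter and stars, and with dissipation. Later work found bounces of thin shells and homogeneous stars in theories with infinitely many curvature corrections [7,8], and settled the junction conditions [9]. These bouncing models reduce to ordinary differential equations.

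A standard model of extended matter with pressure is a collisionless (Vlasov) gas. In Einstein gravity, small spherical data are global [10], a first singularity in the untrapped region must be central [11,12], and large data form trapped surfaces [13]. We know of no corresponding results in 4D EGB gravity.

Here we prove that a spherical collisionless cloud in this theory never forms a singularity in its maximal globally hyperbolic development (Theorem 2). Its surface bounces (Theorem 3), and weak cosmic censorship holds (Theorem 4). The cloud may be a thick shell or a star, and no smallness, homogeneity or genericity is assumed. The main obstacle is that the quasi-local mass can grow in trapped regions, as in mass inflation [14]. We control it with a virial current (Proposition 1).

Sec. 2 derives the mass bound for general matter, and Sec. 3 gives the equations of motion of a collisionless cloud. Sec. 4 analyzes them in four and higher dimensions. Sec. 5 treats cosmic censorship, and Sec. 6 concludes. The Appendix contains the local existence theory.

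## 2 Collapse of general matter in 4D EGB gravity

Write $ds^2=g_{ab}dx^adx^b+r^2d\Omega_{D-2}^2$. Let $\nabla$ and $K$ be the connection and Gauss curvature of the two-metric $g_{ab}$, and put

$$f=\nabla^ar\nabla_ar,\qquad y=1-f=r^2\psi,\qquad h=\psi+\tilde\alpha\psi^2,\qquad h'=1+2\tilde\alpha\psi,$$

where $\tilde\alpha=(D-3)(D-4)\alpha$. With $G=1$, the EGB equations are [7,15]

$$\frac{h'}{r}(\nabla_a\nabla_br-g_{ab}\Box r)+\Big(\frac{D-1}{2}h-\psi h'\Big)g_{ab}=-\frac{8\pi}{D-2}T_{ab}.\tag{1}$$

The angular equations follow from (1) and energy-momentum conservation. The 4D theory is (1) with $D=4$ and $\tilde\alpha$ replaced by $\alpha>0$. We work on the branch $h'>0$, which contains flat space.

The quasi-local mass is defined by

$$2M=r^3h=ry+\alpha y^2/r.\tag{2}$$

In vacuum $M$ is a constant $M_0$, and we write $f=f_0(r)$. There are horizons at $r_\pm=M_0\pm\sqrt{M_0^2-\alpha}$ if $M_0\ge\sqrt\alpha$.

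In general we regard $f$ as a function of $(r,M)$. Subscripts on $f$, and on the function $k$ below, denote partial derivatives in these variables:

$$f_M=-2k,\qquad k=\frac1{rh'},\qquad f_r=\frac{r\psi(1-\alpha\psi)}{h'}.$$

For $M\ge0$ we have

$$k\le\frac1r,\qquad |f_r|\le\frac yr,\qquad y-1\le\frac{y^2}4\le\frac{Mr}{2\alpha}.\tag{3}$$

Let $\tau_{ab}=4\pi r^2T_{ab}$ and $S=8\pi r^2T^\theta{}_\theta$. Equation (1) and the conservation law become

$$\nabla_a\nabla_br=\tfrac12f_rg_{ab}-k(\tau_{ab}-g_{ab}\operatorname{tr}\tau),\qquad \nabla^a\tau_{ab}=\frac Sr\nabla_br.\tag{4}$$

Contracting the first equation with $\nabla^a r$ gives

$$\nabla_bM=(\tau_{ab}-g_{ab}\operatorname{tr}\tau)\nabla^ar.\tag{5}$$

The divergence of $\nabla_a\nabla_br-g_{ab}\Box r$ is $K\nabla_br$. With (5) and the Cayley-Hamilton theorem, the first equation of (4) therefore also gives

$$k\nabla^a\tau_{ab}=\big(-K-\tfrac12f_{rr}-k_r\operatorname{tr}\tau+k_M\det\tau^c{}_d\big)\nabla_br.\tag{6}$$

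Suppose that ingoing light rays converge. Let $\ell$ be the past-directed tangent to these rays with $\ell(r)=1$, and let $n$ be the future-directed outgoing null vector with $g(\ell,n)=1$. Then $\nabla r=n+\frac f2\ell$ and $n(r)=f/2$. The dominant energy condition makes

$$A=\tau(\ell,\ell),\qquad B=-2\tau(\ell,n)=-\operatorname{tr}\tau,\qquad Q=4\tau(n,n)$$

non-negative. Equation (5) reads

$$\ell(M)=\tfrac12(fA+B),\qquad n(M)=\tfrac14(Q+fB).\tag{7}$$

Define a one-form $\omega$ by $\nabla_X\ell=\omega(X)\ell$. Differentiating $\ell(r)=1$ and using (4),

$$\omega(\ell)=kA,\qquad \omega(n)=\tfrac12(kB-f_r).\tag{8}$$

Now introduce the current

$$Z^a=r\tau^{ab}\ell_b-M\ell^a=rA\,n^a-\big(M+\tfrac12rB\big)\ell^a.$$

It is a null version of the virial currents of kinetic theory [16,17], completed by a gravitational term. Its flux density across a curve with tangent $X=\beta\ell+\beta'n$, where $\beta,\beta'\ge0$, is

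$$\Phi(X)=\beta rA+\beta'\big(M+\tfrac12rB\big).$$

**Proposition 1.** *Consider a smooth, spherically symmetric, globally hyperbolic future development of a spacelike ball $\Sigma$ with a regular center. Assume that ingoing rays converge on $\Sigma$, that the dominant energy condition holds, and that $T^\mu{}_\mu\le0$. Let $\Pi=\int_\Sigma\Phi$ and $M_*=\max_\Sigma M$. Then*

$$0\le M\le M_*\,e^{\Pi/4\alpha}.\tag{9}$$

*Every trapped sphere has $r\ge\alpha e^{-\Pi/4\alpha}/(2M_*)$. Along an outgoing radial light ray, $r$ never drops below $e^{-\Pi/4\alpha}$ times an earlier value.*

*Proof.* By (4), $r$ is a concave function of the affine parameter on ingoing rays, so they converge everywhere. Any point can be reached from the center by moving outward along $\Sigma$ and along an outgoing ray. Where $M\le0$ we have $f\ge1$, and by (7) $M$ is non-decreasing along such a path. Hence $M\ge0$ and $\Phi\ge0$.

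From (8), $\nabla_a\ell^a=kA$ and $\tau^{ab}\nabla_a\ell_b=-\frac12f_rA$. Therefore

$$\nabla_a(r\tau^{ab}\ell_b)=\tfrac12(fA-B)+S-\tfrac12rf_rA,\qquad \nabla_a(M\ell^a)=\tfrac12(fA+B)+MkA.$$

Since $\frac12rf_r+Mk=r^2(2h-\psi h')/h'=y/h'$ and $S-B=4\pi r^2T^\mu{}_\mu$, we obtain

$$\nabla_aZ^a=4\pi r^2T^\mu{}_\mu-\frac{yA}{h'}\le0.\tag{10}$$

The current vanishes at the center. By the divergence theorem,

$$\int_\gamma\Phi\le\Pi\tag{11}$$

for every achronal curve $\gamma$ that starts on the center or on $\Sigma$ and ends on $\Sigma$. This applies to the curve formed by the two past-directed radial rays from any point.

By (3) and (7), $\ell(M)\ge-M\Phi(\ell)/4\alpha$. Integrating from the point back to $\Sigma$ along the ingoing ray gives (9). A trapped sphere has $y>1$, so (2) gives $r\ge\alpha/2M$. The last claim follows from $n(\ln r)=f/2r\ge-M/4\alpha\ge-\Phi(n)/4\alpha$. ∎

The proposition uses only the total stress tensor, so it covers collisional gases and radiation as well. It does not exclude density singularities, such as those of dust. To exclude them we must specify the matter.

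## 3 The equations of motion of a collisionless cloud

We use coordinates of Painlevé-Gullstrand type, which are smooth at the center and cross horizons. A different version is used in [13]. Fix any smooth radial function $\kappa>0$ on $\mathbb R^3$ with $r^2\kappa\to0$ as $r=|x|\to\infty$, and put

$$\Gamma=\sqrt{1+\kappa r^2},\qquad H=\sqrt{\kappa+\psi},\qquad U=rH,\qquad \zeta=\Gamma+U,$$

$$ds^2=-N^2\Gamma^2dt^2+\Gamma^{-2}(dr+N\Gamma U\,dt)^2+r^2d\Omega_2^2.\tag{12}$$

The unknown fields are $N$ and $\psi$. The frame $e_0=(N\Gamma)^{-1}\partial_t-U\partial_r$, $e_1=\Gamma\partial_r$ is orthonormal, and $\Gamma^2-U^2=f$, as required. Moreover

$$\ell=\frac{e_1-e_0}{\zeta},\qquad n=\frac\zeta2(e_0+e_1),\qquad \partial_r=\frac{\zeta}{2\Gamma}\ell+\frac1{\zeta\Gamma}n,\qquad \partial_t=N\Big(n-\frac f2\ell\Big).\tag{13}$$

The particles have unit mass and covariant momentum $p_i$. Their distribution function $F(t,x,p)\ge0$ is rotation invariant. With Euclidean dot products, set

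$$E=\sqrt{1+|p|^2+\kappa(x\cdot p)^2},\qquad \rho=\Gamma\int EF\,d^3p,\qquad J_i=\Gamma\int p_iF\,d^3p.$$

The radial energy flux is $j=\Gamma\,x\cdot J/r$, and $|j|\le\rho$. The equations of motion are

$$\partial_tF+\partial_p\mathcal H\cdot\partial_xF-\partial_x\mathcal H\cdot\partial_pF=0,\qquad \mathcal H=N\Gamma(E-H\,x\cdot p),\tag{14}$$

$$\partial_rM=4\pi r^2(\rho-H\,x\cdot J),\qquad \partial_i\ln N=\frac{4\pi J_i}{h'H},\qquad M(t,0)=0.\tag{15}$$

Equation (14) says that $F$ is constant along geodesics, so the stress tensor is conserved.

These equations imply all of (1). To see this, let $\hat\tau$ be the tensor for which the first equation of (4) holds identically, and put $\Delta=\hat\tau-\tau$. The commutator $[e_0,e_1]$ gives

$$\nabla_{e_0}e_1=e_1(\ln N\Gamma)\,e_0,\qquad \nabla_{e_1}e_1=-N^{-1}\partial_r(NU)\,e_0.$$

Thus $\nabla\nabla r(e_0,e_1)=U\Gamma\partial_r\ln N$, and the equation for $N$ says that $\Delta(e_0,e_1)=0$. By (5), the equation for $M$ then says that $\Delta(e_0,e_0)=0$. Hence $\Delta=\delta\,e_1\otimes e_1$ for some function $\delta$. By (6) and conservation, $\nabla^a\Delta_{ab}$ is parallel to $\nabla r=Ue_0+\Gamma e_1$. This condition reads $\partial_r(N^2\Gamma U\delta)=0$, and regularity at the center gives $\delta=0$.

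The initial datum is any non-zero, non-negative, rotation invariant $F_0\in C_c^\infty(\mathbb R^6)$. The constraints (15) can always be solved, with $M\ge0$ (see the Appendix). Let $R_0$ be the outer radius of the initial matter and $M_0$ the mass outside it. The initial slice may already contain trapped spheres.

We also need the motion in the null frame. For a particle with proper time $s$ and angular momentum $L$, let $u$ be the part of its velocity in the $(t,r)$ plane. Put $q=g(u,\ell)>0$ and $w=-2g(u,n)>0$. Then

$$qw=1+\frac{L^2}{r^2},\qquad E=\frac12\Big(\zeta q+\frac w\zeta\Big).$$

The geodesic equation $\nabla_uu=L^2r^{-3}\nabla r$ gives

$$\frac{dr}{ds}=\frac{fq-w}2,\qquad \frac{dq}{ds}=\omega(u)q+\frac{L^2}{r^3},\qquad \frac{dw}{ds}=-\omega(u)w-\frac{fL^2}{r^3}.\tag{16}$$

The quantities $A,B,Q,S$ are the integrals of $q^2,qw,w^2,L^2/r^2$ against the positive measure $4\pi r^2\Gamma F\,d^3p/E$. Hence $0\le S\le B$, so Proposition 1 applies, and $B^2\le AQ$. Evaluating (6),

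$$K=\psi-\frac kr(B+S)+\frac{\alpha}{h'^3}\Big(-9h^2+\frac{6hB}{r^2}+\frac{AQ-B^2}{r^4}\Big).\tag{17}$$

The last term is quadratic in the matter and has no counterpart in Einstein gravity. We will use only its sign. Since $h\le\psi h'$ and $2\alpha\psi\le h'$,

$$K\ge-\frac{4y}{r^2}-\frac{2kB}r.\tag{18}$$

## 4 Analysis of the equations of motion

We first prove regularity in four dimensions, then follow the surface of the cloud, and finally consider $D\ge5$.

### 4.1 Absence of singularities in $D=4$

**Theorem 2.** *Let $\alpha>0$, and let $F_0$ be any initial datum as above. For every $R>0$, the ingoing light cone from the initial sphere $r=R$ closes at a regular vertex. On the compact solid cone $\mathcal C_R$ that it bounds, (14)–(15) have a smooth solution, unique up to reparametrization of $t$. In $\mathcal C_R$ every particle satisfies*

$$E\le C_R,\qquad r\ge L/C_R.\tag{19}$$

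*The union $\mathcal M=\bigcup_R\mathcal C_R$ is a globally hyperbolic future development of the data, and no larger one contains it.*

*Proof.* Fix $R$. Ingoing rays obey $dr/dt=-N\Gamma\zeta$. We normalize $t$ by requiring $N\Gamma\zeta=1$ at $r=R-t$, so that this line is the ingoing cone. The Appendix gives a unique local solution in $r\le R-t$, which continues for $t<R$ as long as the momenta stay bounded. Steps 1–3 prove that they do.

The constants $C$ depend only on $R,\alpha,\kappa,M_*,\Pi$ and the largest initial value of $E$. By Proposition 1 and (3),

$$M\le C,\qquad y\le C\sqrt r,\qquad 1\le\zeta\le C.\tag{20}$$

*Step 1: integral bounds.* Let $\gamma_t$ run along the slice of time $t$ from the center to $r=R-t$, and then down the cone to the initial sphere. Parametrize it by $r\in[0,R]$. Its tangent $X=\beta\ell+\beta'n$ is $\partial_r$ on the slice and $\ell=\partial_r-\partial_t$ on the cone. Define

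$$\varepsilon=\tfrac12\beta(A+B)+\tfrac14\beta'(B+Q),\qquad \mu=k\varepsilon+y/r.$$

By (7),

$$\varepsilon=X(M)+\tfrac12y\big(\beta A+\tfrac12\beta'B\big).$$

The last term is at most $y\varepsilon$, and also at most $y\Phi(X)/2r$.

Use (20) to choose $r_1>0$ with $y\le\frac12$ for $r\le r_1$. In that range $\varepsilon\le2X(M)$, so

$$k\varepsilon\le2kX(M)=X(y)+f_r\le X(y)+y/r.\tag{21}$$

On $r\ge r_1$, (11) and (20) give $\int\varepsilon\,dr\le C$. Combining the two ranges, along $\gamma_t$ we have

$$\int_0^r\mu\,dr'\le C\sqrt r,\qquad \int_r^R\frac{\mu}{r'}\,dr'\le\frac C{\sqrt r}.\tag{22}$$

The second bound follows from the first by integration by parts.

On the slice, $\beta$ and $\beta'$ are bounded above and away from zero. Thus $A+B+Q\le C\varepsilon$, so $r^2\rho\le C\varepsilon$ and $|\partial_r\ln N|\le Ck\varepsilon/U$. Since $U^2=\kappa r^2+y$, (21) gives

$$k\varepsilon/U\le2\partial_rU+C+\sqrt y/r\qquad(r\le r_1).$$

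The integral of this expression is bounded, by (20). For $r\ge r_1$, $U$ is bounded below and (22) applies. With the boundary normalization, we get $C^{-1}\le N\le C$.

Write $\omega=\omega_tdt+\omega_rdr$. Equations (8), (13) and (18) now give

$$|\omega(X)|\le C\mu\ \text{ on }\gamma_t,\qquad |\omega_t|\le C\mu\ \text{ and }\ NK\ge-C\mu/r\ \text{ on the slice}.\tag{23}$$

Along a particle path, $dt/ds=E/(N\Gamma)$ is comparable to $q+w$, and $|dr/ds|\le C(q+w)$.

*Step 2: the blueshift.* We have no pointwise bound on the term $\omega(u)$ in (16). As in the Einstein-Vlasov estimates of [12,18], we trade it for an integral of the curvature. The relevant identity is

$$\partial_t\omega_r-\partial_r\omega_t=-NK,$$

which follows from $d\omega(n,\ell)=-K$ and (13). Because $K$ is bounded only from below, we use two different averages, one outside and one inside the particle:

$$\lambda_+(t,r)=-r\int_r^R\frac{\omega(X)}{r'}\,dr',\qquad \lambda_-(t,r)=\frac1r\int_0^rr'\omega_r\,dr'.$$

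Both integrals are taken along $\gamma_t$. Then $\partial_r\lambda_\pm=\omega_r\pm\lambda_\pm/r$. Integration by parts, in which the terms at $r'=R-t$ cancel, gives

$$\partial_t\lambda_+=\omega_t-r\int_r^{R-t}\Big(\frac{\omega_t}{r'^2}-\frac{NK}{r'}\Big)dr',\qquad \partial_t\lambda_-=\omega_t-\frac1r\int_0^r(\omega_t+r'NK)\,dr'.$$

By (22), (23) and $dt/ds>0$, there is a constant $C_1$ such that $|\lambda_\pm|+y\le C_1\sqrt r$ and

$$\omega(u)-\frac{d\lambda_+}{ds}\le\frac{C_1(q+w)}{\sqrt r},\qquad \frac{d\lambda_-}{ds}-\omega(u)\le\frac{C_1(q+w)}{\sqrt r}.\tag{24}$$

*Step 3: the momenta.* We absorb the factor $r^{-1/2}$ with weights of Morawetz type [19]. Consider a particle with $L>0$, which cannot pass through a regular center. Put $\sigma=8(C_1+1)$ and

$$q_*=q\,e^{-\lambda_+-\sigma\sqrt r},\qquad w_*=w\,e^{\lambda_-+\sigma\sqrt r},\qquad \mathcal E=q_*+w_*.$$

Then $\mathcal E$, $E$ and $q+w$ are comparable. From (16) and (24),

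$$\sqrt r\,\frac{d\mathcal E}{ds}\le C_1(q+w)\mathcal E+\frac\sigma4(fq-w)(w_*-q_*)+\frac{qw-1}{\sqrt r}\Big(\frac{q_*}q-f\frac{w_*}w\Big).\tag{25}$$

As $r\to0$, the quantities $f$, $q_*/q$ and $w_*/w$ tend to $1$ uniformly, and

$$\frac{q_*}q-f\frac{w_*}w\le-(2\sigma-3C_1)\sqrt r+Cr.$$

The right-hand side is at most $-\sigma\sqrt r$ for small $r$. Hence there is an $r_2>0$, the same for all particles and times, such that for $r\le r_2$

$$\sqrt r\,\frac{d\mathcal E}{ds}\le(C_1+1)(q+w)^2-\frac\sigma4(q-w)^2-\sigma(qw-1)=\sigma\Big(1-\frac{(q+w)^2}8\Big).$$

This is negative when $q+w\ge3$. For $r\ge r_2$, (25) gives $d\mathcal E/ds\le C(q+w)^2$. At every radius, therefore, $d\mathcal E/dt\le C\mathcal E$ whenever $q+w\ge3$.

Since $t<R$, it follows that $E\le C$. The bound extends to $L=0$ by continuity in the initial point. As $q+w\ge2L/r$, (19) follows, and the solution exists for all $t<R$.

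*Step 4: the vertex and maximality.* Take $R'>R$ and consider the solution for $R'$. Since $F$ and the momenta are bounded, so are $\rho$ and $J$. By the Appendix, $\partial_r(N\Gamma\zeta)$ is then bounded uniformly for $t<R'$. Along the ingoing ray from $r=R$, Gronwall's inequality gives

$$R'-t-r(t)\ge(R'-R)e^{-C't}$$

for some constant $C'$. This ray therefore reaches the center at a time $t<R'$, where the solution is smooth. By uniqueness, the region it bounds is $\mathcal C_R$ after a reparametrization of $t$. If $t$ is taken to be proper time at the center, the cones become nested subsets of one chart. Their union $\mathcal M$ is globally hyperbolic, because a past-directed causal curve stays in a compact cone and reaches $t=0$.

Let $P$ be a point of any globally hyperbolic future development containing $\mathcal M$. Its causal past meets $t=0$ in a compact set, which lies in $r<R$ for some $R$. If $P\notin\mathcal C_R$, a timelike curve from $t=0$ to $P$ crosses the ingoing cone. Then $P$ lies in the causal future of the initial sphere $r=R$, a contradiction. ∎

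The constant in (19) does not involve $\sup F_0$. The bound is therefore uniform as a shell is made thinner, provided that $M_*$, $\Pi$ and the initial energies stay bounded.

### 4.2 The bouncing process in $D=4$

Label the cone from $r=R$ by the advanced time $v=\int_{R_0}^Rdr/(\Gamma\zeta)$, evaluated at $t=0$. Then $v\to\infty$ as $R\to\infty$. In coordinates $(v,r)$, (8) and (13) give

$$ds^2=-W^2f\,dv^2+2W\,dv\,dr+r^2d\Omega_2^2,\qquad \ell(\ln W)=kA,\tag{26}$$

with $W=1$ on the initial slice. The vacuum part of that slice contributes $M_0v$ to $\Pi$. For $v\ge0$, (9) thus becomes

$$M\le M_*\exp\frac{\Pi_0+M_0v}{4\alpha},$$

where $\Pi_0$ and $M_*$ refer to the initial ball $r\le R_0$.

By Theorem 2, every particle crosses every cone $v\ge0$. The *surface* $r_s(v)$ is the largest radius at which a particle from the support of $F_0$ does so. It is positive, by (19). It is locally Lipschitz, because $dr/dv=\frac12W(f-w/q)$ is bounded on each $\mathcal C_R$. For $r\ge r_s(v)$, (7) and (26) give $M=M_0$ and $W=1$.

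Let $r_c=r_-$ if $M_0\ge\sqrt\alpha$, and $r_c=(\alpha M_0)^{1/3}$ otherwise. On $(0,r_c)$ we have $f_0>0$ and $f_0'<0$.

**Theorem 3.** *If the surface enters $r<r_c$, it contracts to a positive minimum radius and then expands strictly monotonically to $r_c$, which it reaches at finite or infinite $v$. If $M_0>\sqrt\alpha$ and $r_s<r_+$ at some time, then $\inf_vr_s>0$ and $r_s\to r_-$ as $v\to\infty$.*

*Proof.* Consider a particle that lies on the surface at some instant. At that point the metric and its derivatives agree with the vacuum ones. With a dot for $d/dv$, its geodesic equation at that instant is

$$\ddot r=-\tfrac12f_0'(f_0-3\dot r)+\frac{L^2}{r(r^2+L^2)}(f_0-2\dot r)(f_0-\dot r).$$

Hence

$$\ddot r\ge\tfrac14f_0|f_0'|\qquad\text{if }r<r_c\text{ and }|\dot r|\le f_0/6.\tag{27}$$

Both $f_0$ and $|f_0'|$ are bounded away from zero on $(0,r']$ for any $r'<r_c$.

Let $(v_1,v_2)$ be a maximal interval on which $r_s<r_c$. A local maximum of $r_s$ there would also be a local maximum for a particle on the surface, contradicting (27). So $r_s$ is either strictly monotonic, or strictly decreasing and then strictly increasing. In particular it has a limit at $v_2$, which equals $r_c$ if $v_2<\infty$.

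Suppose that $v_2=\infty$ and that the limit is less than $r_c$. Given $\delta>0$, choose $v_*$ so large that $r_s$ varies by less than $\delta$ on $[v_*-1,v_*+1]$. Then $r_s-\delta(v-v_*)^2$ has an interior maximum on this interval. A particle on the surface at that point has $|\dot r|\le2\delta$ and $\ddot r\le2\delta$. For small $\delta$ this contradicts (27). The limit is therefore always $r_c$, which proves the first claim.

At any point of differentiability, $\dot r_s$ equals the velocity of a particle on the surface, so $\dot r_s\le f_0(r_s)/2$. Compare with the equation $\dot r=f_0/2$. Once $r_s<r_+$, we get $\limsup r_s\le r_-$. Once $r_s<r_-$, it stays below $r_-$ and tends to it by the previous paragraph. Whether or not the surface crosses $r_-$, it thus tends to $r_-$. Being positive and continuous, it has a positive infimum. ∎

This extends the thin-shell bounce of [6] to every collisionless cloud in our class, with no condition on the rest mass.

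### 4.3 Collapsing clouds in higher dimensions

To show that four dimensions are special, we use a cloud with a homogeneous core, as in [13]. Consider the contracting metric

$$ds^2=-dt^2+a(t)^2\big(d\chi^2+\sinh^2\chi\,d\Omega_{D-2}^2\big).$$

Let $F$ be a non-zero, non-negative, smooth, compactly supported function of $a^2|\hat p|^2$, where $\hat p$ is the momentum in an orthonormal frame. This solves the Vlasov equation, and (1) reduces to

$$\dot a^2=1+a^2\psi,\qquad h(\psi)=\frac{16\pi\rho}{(D-1)(D-2)},$$

where the dot now denotes $d/dt$.

As $a\to0$ we have $\rho\sim a^{-D}$, $\psi\sim a^{-D/2}$ and $|\dot a|\sim a^{1-D/4}$. The remaining conformal time is

$$\eta_*=\int_0^{a(0)}\frac{da}{a|\dot a|},$$

and its integrand behaves as $a^{D/4-2}$. It is finite for $D\ge5$ and logarithmically divergent for $D=4$.

For $D\ge5$, take these data on a ball $\chi\le\chi_0$ with $\chi_0>\eta_*$. They are of the type used in Sec. 3, with $\kappa=a(0)^{-2}$ on the ball and $J=0$. Cut off $F_0$ smoothly outside the ball. The domain of dependence of the ball then reaches $a=0$, where $\psi$ and the Kretschmann scalar diverge, before the ingoing cone can close. Theorem 2 therefore fails in every dimension $D\ge5$.

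The same construction tests the trace condition in $D=4$. For a perfect fluid with pressure $c_s^2\rho$ and $\frac13<c_s^2\le1$, we have $|\dot a|\sim a^{(1-3c_s^2)/4}$, so $\eta_*$ is finite. The mass $M\propto a^{-3c_s^2}\sinh^3\chi$ is then unbounded in the development of a ball. Among linear equations of state with $0\le c_s^2\le1$, the conclusion of Proposition 1 thus holds exactly for $c_s^2\le\frac13$.

## 5 Weak cosmic censorship for collisionless clouds

The vacuum solution with $0<M_0<\sqrt\alpha$ has a naked singularity, so light clouds are the natural candidates for a violation of censorship. We use Christodoulou's formulation of the completeness of future null infinity [20]. Take ingoing light rays from spheres of radius $\bar r$ on a fixed outgoing cone in the exterior, with affine parameter normalized so that $r$ initially decreases at unit rate. Their future affine lengths must tend to infinity with $\bar r$.

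**Theorem 4.** *For every initial datum, $\mathcal M$ has no naked singularity and its future null infinity is complete. If $M_0<\sqrt\alpha$, then every outgoing radial ray reaches $r=\infty$, and the center is regular for infinite proper time.*

*Proof.* A future-inextendible causal curve leaves every compact cone $\mathcal C_R$. So $v\to\infty$ along it, and its end cannot be seen by an observer at finite advanced time.

Follow a cone $v\ge0$ inward from the vacuum region. By (7), $M$ does not increase as long as $f>0$. Since $y\le2M/r$, a continuity argument gives $M\le M_0$ and $f\ge\frac12$ for $r\ge4M_0$. In that range $A\le4\ell(M)$ and $k\le1/(4M_0)$, so $\int kA\,dr\le1$ and $W\ge e^{-1}$. The affine length is $\int W\,dr\ge(\bar r-4M_0)/e$, which proves completeness.

If $M_0<\sqrt\alpha$, the same continuity argument extends to the center and gives

$$M\le M_0,\qquad f\ge f_{\min}=1-(M_0^2/\alpha)^{1/3}>0.$$

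Then $f_{\min}kA\le2k\,\ell(M)\le\ell(y)+y/r$, with $y\le\sqrt{2M_0r/\alpha}$. The integral of $kA$ over $r\le4M_0$ is therefore also bounded independently of $v$, and $W\ge c>0$. Outgoing rays obey $dr/dv=Wf/2\ge cf_{\min}/2$. The proper time at the center is $\int W\,dv=\infty$. ∎

A cloud below the extremal mass thus forms neither a black hole nor a singularity, however compact or fast it is initially.

## 6 Concluding remarks

In spherical 4D EGB gravity, smooth collisionless shells and stars remain regular throughout their maximal globally hyperbolic development, and their surfaces bounce. This happens even though the vacuum solution is singular and the theory has no limiting curvature. The cause is the term $\alpha y^2/r$ in the mass, which lets the virial current control mass growth in trapped regions. In this sense, the singular outcomes found for dust and thin dust shells [4–6] do not persist for smooth distributions in phase space.

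Our results assume spherical symmetry, and Theorems 2–4 assume data on a slice of the form (12). They hold at every finite advanced time and make no claim about the regularity of the Cauchy horizon at $v=\infty$, where mass inflation may still occur. The later cycles of the oscillation in [6] lie beyond that horizon, where the initial data no longer determine the solution. For dissipative matter we have proved only Proposition 1. Full regularity for a collisional gas remains open.

## Appendix: local existence and continuation

We adapt the scheme of Rein and Rendall [10] to the region $|x|\le R-t$. Let $\|\cdot\|_l$ be the $C^l$ norm at fixed time.

**The fields.** Let $F\ge0$ be rotation invariant, with bounded momentum support. The first equation of (15) is equivalent to

$$h(x)=8\pi\int_0^1\xi^2\,(\rho-H\,x\cdot J)(\xi x)\,d\xi.\tag{28}$$

Here $H$ is a smooth function of $x$ and $h\ge0$, with bounded $\partial H/\partial h$. Extend it to $h<0$ with the same properties and with $0<H\le\sqrt\kappa$.

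Since $|x\cdot J|\le C|x|$, (28) is a Volterra equation along rays with a Lipschitz nonlinearity. It has a unique solution, which is locally Lipschitz in $(\rho,J)$ in the supremum norm. Where $M\le0$ we have $U<\Gamma$, so $\partial_rM=4\pi r^2(\rho-jU/\Gamma)\ge0$. Thus $M\ge0$, and the extension is not used.

Differentiating (28) $l$ times gives a linear Volterra equation for the derivatives of $h$ of order $l$. Its source is linear in the derivatives of $\rho$ and $J$ of order $l$. Hence $\|h\|_l\le C(1+\|F\|_l)$, where $C$ now depends on the momentum support and on $\|F\|_{\max(l-1,0)}$. By (15) and the boundary normalization, $N$ and $\partial_iN$ obey the same bound.

The remaining coefficient in (14) is

$$\partial_i(Hx^m)=H\delta_i^m+\frac{x^ix^m}{r^2}\,r\partial_rH.$$

Since $r\partial_rh=8\pi(\rho-H\,x\cdot J)-3h$, the function $r\partial_rH$ is radial, obeys the same $C^l$ bound, and vanishes at the origin. Multiplication by $x^ix^m/r^2$ is bounded in $C^l$ on such functions. Indeed, their Taylor polynomial is a polynomial in $r^2$ without constant term, and derivatives of order $d\le l$ of the remainder are $o(r^{l-d})$ and at most $Cr^{l-d}$ times the $C^l$ norm.

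On bounded momentum sets, the characteristic vector field $V[F]$ of (14) therefore satisfies

$$\|V[F]\|_l\le C(1+\|F\|_l),\qquad \|V[F]-V[\tilde F]\|_0\le C\|F-\tilde F\|_0.\tag{29}$$

**Iteration.** Define each iterate by transporting $F_0$ with the vector field of the previous one. At $r=R-t$, characteristics have $dr/dt>-N\Gamma\zeta=-1$. None enters the region, so no boundary data are needed. Differentiating the transport equation gives, in integrated form,

$$\frac d{dt}\|F\|_l\le C\sum_{d=1}^l\|V\|_d\,\|F\|_{l+1-d}.\tag{30}$$

Together with (29), this bounds the momentum support and the $C^1$ norm of all iterates, on a time interval determined by the initial values of these two quantities. For $l\ge2$, (30) is linear in the highest norm, so all higher norms are bounded on the same interval.

The difference estimate in (29) gives uniform convergence and uniqueness. Interpolation gives convergence in every $C^l$, and the equations then give smoothness in $t$. The solution continues as long as its momentum support and $C^1$ norm stay bounded.

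**The $C^1$ bound.** Suppose that the momentum support is bounded. Since $F\le\sup F_0$, the stress tensor and $\psi$ are bounded, and so are the coefficients estimated above for $l=0$. The orthonormal components of the Riemann tensor are built from $K$, $r^{-1}\nabla_a\nabla_br$ and $\psi$. They are bounded by (4) and (17), because $A,B,Q,S=O(r^2)$.

Complete $e_0$ with a fixed smooth orthonormal frame of the time-independent spatial metric. The commutators of this frame involve the unknowns only through $\partial_i\ln N$, $H$ and $\partial_i(Hx^m)$, so its connection coefficients are bounded.

Along particle paths, the Jacobi equation is therefore a linear system with bounded coefficients over a bounded proper time. A Jacobi field and its covariant derivative determine the variation of $(x,p)$ at fixed $t$, and conversely, through bounded linear relations modulo shifts along the geodesic. The map from $(x,p)$ at time $t$ to its initial value thus has a bounded derivative on the support of $F$, and $\|F\|_1$ is bounded. Bounded momenta alone therefore suffice for continuation.
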